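\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathrsfs}
\newcommand{\J}{\mathscr J}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\Proj}{\mathbf P}
\newcommand{\I}{\mathrm I}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Eleven elliptic fibrations from three equations]{The eleven elliptic fibrations on a product Kummer surface from three equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kuwata and Shioda on the elliptic parameters, defining equations and Mordell--Weil lattices of the elliptic fibrations on the Kummer surface of a product of two elliptic curves. Each of the eleven types follows by a direct substitution from one of three equations for the surface.
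\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
Let $S$ be a $K3$ surface over a field $k$. An \emph{elliptic parameter} on $S$ is a function $u\in k(S)$ such that $u:S\to\Proj^1$ is an elliptic fibration with a section. We write $E/k(u)$ for its generic fiber. Kuwata and Shioda \cite{KS} raised two problems.

\begin{problem}
For a given elliptic fibration on $S$, find $u$, an equation of $E$, and the Mordell--Weil lattice (MWL) $E(k(u))$.
\end{problem}

\begin{problem}
List the elliptic parameters on $S$ up to isomorphism of fibrations.
\end{problem}

\subsection{Main results}
From now on $k$ is algebraically closed, $\operatorname{char}k\ne2$, and $S=\Km(C_1\times C_2)$ for two elliptic curves $C_1,C_2$. Under the hypothesis
\begin{itemize}
\item[$(\#)$] $k=\C$, and there is no isogeny between $C_1$ and $C_2$,
\end{itemize}
Oguiso \cite{O} showed that the elliptic fibrations with a section on $S$ fall into eleven types $\J_1,\dots,\J_{11}$. Starting from this classification, Kuwata and Shioda solved Problem~1 for every type without $(\#)$, and Problem~2 under $(\#)$. Their method is to locate singular fibers among the $(-2)$-curves on $S$, to find a function with the corresponding divisor, and then to bring a curve of genus one to Weierstrass form.

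We prove their results without these three steps, by calculations short enough to be given in full. The statement is Theorem~\ref{main}. It includes the completeness of the list under $(\#)$, whose proof is omitted in \cite[\S1.7]{KS}.

\subsection{Notation}
Let $a,b\in k\setminus\{0,1\}$ be Legendre parameters of $C_1,C_2$. Then $k(S)=k(x,y,t)$, where
\begin{equation}\label{K}
t^2f(x)=g(y),\qquad f(x)=x(x-1)(x-a),\quad g(y)=y(y-1)(y-b).
\end{equation}
Our $a,b,x,y$ are the $\lambda_1,\lambda_2,x_1,x_2$ of \cite{KS}. The \emph{generic case} is the one in which $a,b$ are algebraically independent over the prime field $k_0$. In that case $C_1$ and $C_2$ are not isogenous.

The lines $x=\infty,0,1,a$ and $y=\infty,0,1,b$ in $\Proj^1\times\Proj^1$ cross at sixteen points. The surface $S$ is the double cover of the blow-up of these points, branched along the eight lines. Let $F_i,G_j$ $(0\le i,j\le3)$ be the curves on $S$ over the lines, in the order listed, and let $A_{ij}$ be the exceptional curve joining $F_i$ to $G_j$. As in \cite{KS}, we call these twenty-four curves \emph{basic}.

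We put
\[
m=(a-1)(b-1),\qquad p=a+b-1,\qquad q=a+b-ab,
\]
\[
R(X)=(X-a)(X-b)/X,\qquad P(X)=X(X-p)(X-q).
\]
From $m+a+b=1+ab$ we get $p+q=a+b-m$ and $pq=ab-m(a+b)$, and hence
\begin{gather}
R(X)-m=(X-1)(X-ab)/X,\label{R}\\
P(X)=X(X+m)(X-a-b)+abX,\qquad P(X)+abm=(X-a)(X-b)(X+m).\label{P}
\end{gather}
Finally, we define the following functions on $S$:
\begin{equation}\label{coord}
\begin{gathered}
r=\frac{bx}{y},\qquad v=\frac{(1-a)(y-b)(x-y)}{y(x-1)},\qquad \tau=\frac{(1-a)t}{b},\\
s=r-v,\qquad z=\frac{s(v-m)}{r},\qquad w=\frac{v(v-m)}{\tau r}.
\end{gathered}
\end{equation}

\subsection{Examples}

\begin{example}[Kummer pencils and Inose's pencil]
Each of the three coordinates in \eqref{K} defines a classical pencil. The functions $x$ and $y$ give the Kummer pencils, of type $\J_4$, and $t$ gives Inose's pencil \cite{I}, of type $\J_3$. We shall use in the same way two further equations for $S$:
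\begin{align}
v(v-m)&=\tau^2r^2\bigl(R(r)-v\bigr),\label{A}\\
z(z+m)&=\tau^2\bigl(P(s)-abz\bigr).\label{B}
\end{align}
\end{example}

\begin{example}[Legendre pencils]
Over $k(r)$, equation \eqref{A} is a pull-back of the Legendre family, of type $\J_6$. Such a description of $\J_6$ is used by Clingher, Doran and Malmendier \cite{CDM}. Taking the equations of \cite{KS} as given, Griffin and Malmendier \cite{GM} obtain eight of the types from extremal rational elliptic surfaces by base change and twisting. They also relate $\J_8$ and $\J_{11}$ to $\J_7$, and $\J_{10}$ to $\J_9$, by rational transformations. The same grouping appears below.
\end{example}

\begin{example}[The Shioda--Inose pencil]
The coordinate $z$ in \eqref{B} gives the pencil of type $\J_9$ from \cite{SI}, which is the most laborious case in \cite{KS}. The coordinates $\tau$ and $s$ give $\J_3$ and $\J_5$. For earlier work on these pencils and their relation to Shioda--Inose structures, see Kuwata \cite{Kuw}, Shioda \cite{Sand}, and Clingher and Doran \cite{CD}.
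\end{example}

Exchanging the roles of a base and a fiber coordinate is a familiar device. General algorithms for finding such equations are the neighbor method, as used by Kumar \cite{Kum}, and the method of conic bundles \cite{BDG}. We need neither of them. The functions $r,v,s,z$ were suggested by \cite{KS}: they are fractional linear transforms of four of the parameters found there. The simplification comes from using them, two at a time, as coordinates.

\subsection{Results}

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|l|}
\hline
Type&$u$&$(X,Y)$&Equation of $E$\\ \hline
$\J_1$&$tx/y$&$\bigl(u^2xy,\ u^2x(X-b)\bigr)$&$Y^2-\bigl((a+1)u^2-b-1\bigr)XY=X(X-au^4)(X-b)$\\
$\J_2$&$v/(\tau r)$&$\bigl(rv,\ -v(X-ab)\bigr)$&$Y^2-(u^2+a+b)XY=X(X+mu^2)(X-ab)$\\
$\J_3$&$\tau$&$\bigl(s,\ z/u+\frac12(abu+m/u)\bigr)$&$Y^2=P(X)+\frac14(abu+m/u)^2$\\
$\J_4$&$x$&$\bigl(y,\ tf(x)\bigr)$&$Y^2=f(u)g(X)$\\
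$\J_5$&$s$&$\bigl(z,\ z(z+m)/\tau\bigr)$&$Y^2=X(X+m)\bigl(P(u)-abX\bigr)$\\
$\J_6$&$r$&$(v,\ w)$&$Y^2=X(X-m)\bigl(R(u)-X\bigr)$\\
$\J_7$&$v$&$(r,\ rw)$&$Y^2=u(u-m)X\bigl((X-a)(X-b)-uX\bigr)$\\
$\J_8$&$v/r$&$(r,\ w)$&$Y^2=u(uX-m)\bigl((X-a)(X-b)-uX^2\bigr)$\\
$\J_9$&$z$&$\bigl(s,\ z(z+m)/\tau\bigr)$&$Y^2=u(u+m)\bigl(P(X)-abu\bigr)$\\
$\J_{10}$&$s(z+m)/z$&$(z/s,\ uX^2/\tau)$&$Y^2=u\bigl[((u-p)X-m)((u-q)X-m)-abX^3\bigr]$\\
$\J_{11}$&$r(v-m)/v$&$(v,\ w)$&$Y^2=uX^2+\frac{ab}{u}(X-m)^2-X(X-m)(X+a+b)$\\ \hline
\end{tabular}
\medskip
\caption{Elliptic parameters and defining equations}\label{T1}
\end{table}

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}
\hline
Type&Singular fibers&MWL&Parameter of \cite{KS}\\ \hline
$\J_1$&$2\I_8+8\I_1$&$\Z^2\oplus\Z/2\Z$&$u$\\
$\J_2$&$\I_4+\I_{12}+8\I_1$&$A_2^*[2]\oplus\Z/2\Z$&$u$\\
$\J_3$&$2\mathrm{IV}^*+8\I_1$ \ ($4\I_1$ if $\operatorname{char}k=3$)&$(A_2^*[2])^2$&$bu/(1-a)$\\
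$\J_4$&$4\I_0^*$&$(\Z/2\Z)^2$&$u$\\
$\J_5$&$\I_6^*+6\I_2$&$(\Z/2\Z)^2$&$(u-b)/(u-q)$\\
$\J_6$&$2\I_2^*+4\I_2$&$(\Z/2\Z)^2$&$u/b$\\
$\J_7$&$\I_4^*+2\I_0^*+2\I_1$&$\Z/2\Z$&$u/(u-m)$\\
$\J_8$&$\mathrm{III}^*+\I_2^*+3\I_2+\I_1$&$\Z/2\Z$&$u/m$\\
$\J_9$&$\mathrm{II}^*+2\I_0^*+2\I_1$ \ (one $\I_1$ if $\operatorname{char}k=3$)&$0$&$(u+m)/u$\\
$\J_{10}$&$\I_8^*+\I_0^*+4\I_1$&$0$&$u$\\
$\J_{11}$&$2\I_4^*+4\I_1$&$0$&$b/u$\\ \hline
\end{tabular}
\medskip
\caption{Singular fibers and Mordell--Weil lattices in the generic case}\label{T2}
\end{table}

An equation $Y^2=c_3X^3+c_2X^2+c_1X+c_0$ becomes monic in the variables $(c_3X,c_3Y)$, so we regard it as a Weierstrass equation, with the origin $O$ at infinity.

\begin{thm}\label{main}
Let $a,b\in k\setminus\{0,1\}$.
\begin{enumerate}
\item In each row of Table~\ref{T1}, we have $k(S)=k(u,X,Y)$ and the stated equation holds. The function $u$ is an elliptic parameter with this generic fiber. The only exceptions are $\J_3$ and $\J_9$ for $\operatorname{char}k=3$ and $a=b=-1$, where the cubic is cuspidal.
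\item In the generic case the singular fibers and the MWL are those of Table~\ref{T2}. The MWL and the root lattice of the reducible fibers stay the same whenever $C_1$ and $C_2$ are not isogenous.
\item Assume $(\#)$. Every elliptic fibration with a section on $S$ is isomorphic either to the second Kummer pencil $u=y$, or to a fibration of Table~\ref{T1} for some choice of Legendre parameters $a$ of $C_1$ and $b$ of $C_2$.
\end{enumerate}
\end{thm}

The last column of Table~\ref{T2}, checked in \S7, shows that these are exactly the fibrations of \cite{KS}. The two changes in characteristic~$3$ are missing from the table of that paper. The exceptional case of $\J_3$ is noted at the end of it.

\subsection{Basic strategy}
We use the theory of elliptic surfaces as presented in \cite{SS}. The first lemma replaces the search for divisors.

\begin{lem}\label{param}
Suppose that $k(S)=k(u,X,Y)$ and $Y^2=\Phi(X)$ for a cubic $\Phi$ over $k(u)$. Then $u$ is an elliptic parameter with this generic fiber, unless $\operatorname{char}k=3$ and $\Phi$ is irreducible of the form $c_3X^3+c_0$.
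\end{lem}

\begin{proof}
A repeated factor of $\Phi$ over $k(u)$ would make $S$ rational. Outside the excluded case, $\Phi$ is therefore separable and defines an elliptic curve. Its Kodaira--N\'eron model is birational to $S$, so it has $\chi(\mathcal O)=2$, and its canonical class is trivial by the canonical bundle formula. It is thus a minimal surface, and is isomorphic to $S$.
\end{proof}

In Table~\ref{T1}, after completing the square for $\J_1$ and $\J_2$, every cubic has a linear factor or a non-zero $X^2$ term, except possibly for $\J_3$ and $\J_9$. These two have the form $c_3X^3+c_0$ exactly when $p=q=0$, that is, $a+b=ab=1$. In characteristic~$3$ this means $a=b=-1$. So for part~(1) it only remains to carry out the substitutions.

The singular fibers are read off as follows. For $\Phi=c_3X^3+c_2X^2+c_1X+c_0$, put
\[
\disc\Phi=c_2^2(c_1^2-4c_0c_2)+c_3(18c_0c_1c_2-4c_1^3-27c_0^2c_3),\qquad
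\delta(\Phi)=c_3^2\disc\Phi .
\]
Note that $\delta(c\Phi)=c^6\delta(\Phi)$.

\begin{lem}\label{fiber}
Let $E$ be given by $Y^2=\varepsilon\Phi(X)$ with $\varepsilon\in k(u)^\times$. Fix a point of $\Proj^1$ at which all $c_i$ are regular, and let $\nu=\ord\delta(\Phi)$.
\begin{enumerate}
\item[(a)] If the reduction of $\Phi$ has degree at least $2$ and no triple root, the fiber is $\I_\nu$ for even $\ord\varepsilon$, and $\I_\nu^*$ for odd $\ord\varepsilon$.
\item[(b)] Suppose that $\ord\varepsilon$ is odd, $\ord c_3=0$ and $\ord c_2\ge1$. If $(\ord c_1,\ord c_0)$ is $(\ge1,1)$, $(1,\ge2)$ or $(\ge2,2)$, then the fiber is $\mathrm{IV}^*$, $\mathrm{III}^*$ or $\mathrm{II}^*$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the monic form $X^3+c_2X^2+c_1c_3X+c_0c_3^2$ has discriminant $\delta(\Phi)$, and its reduction has no triple root. This gives $\I_\nu$, whose ramified quadratic twist is $\I_\nu^*$. Part (b) consists of the last three steps of Tate's algorithm \cite{Ta}. Both arguments are valid in characteristic~$3$.
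\end{proof}

For the MWL we use the following results of Shioda \cite{MWL} (see also \cite{SS}). Let $T$ be the root lattice of the reducible fibers, taken positive definite. The lattice $N=\NS(S)$ is generated by sections and fiber components, and its rank is $2+\operatorname{rank}T+\operatorname{rank}E(k(u))$. A subgroup $M$ of finite index in $E(k(u))$ satisfies
\begin{equation}\label{det}
\frac{\det T\cdot\det(M/M_{\rm tors})}{|M_{\rm tors}|^2}=|\det N|\cdot[E(k(u)):M]^2 .
\end{equation}
For sections $Q,Q'$ disjoint from $O$, the height pairing is
\begin{equation}\label{height}
\langle Q,Q'\rangle=2-(Q\cdot Q')-\sum\operatorname{contr}(Q,Q'),\qquad (Q\cdot Q)=-2,
\end{equation}
the sum running over the reducible fibers. A fiber $\I_n$ contributes $i(n-i)/n$ when $Q=Q'$ meets its $i$-th component. A fiber $\mathrm{IV}^*$ contributes $4/3$ when $Q,Q'$ meet the same non-identity component, and $2/3$ when they meet different ones.

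Section~2 treats \eqref{K}. Section~3 proves \eqref{A} and \eqref{B}, which are then used in \S4 and \S5. In these sections the substitutions are valid for all $a,b\ne0,1$, while \emph{singular fibers and sections are computed in the generic case}, except in \S2.1. We write $\pi=1/u$ unless stated otherwise. Section~6 passes to arbitrary non-isogenous curves and proves part~(3).

\section{Elliptic parameters for $\J_4$ and $\J_1$}

\subsection{$\J_4$}
Multiplying \eqref{K} by $f(x)$ gives the equation. For all $a,b$, its singular fibers are the four fibers $2F_i+\sum_jA_{ij}$, of type $\I_0^*$. As $E$ is the twist of $C_2$ by $k(C_1)/k(x)$, its points correspond to the morphisms $C_1\to C_2$ commuting with $-1$. If the curves are not isogenous, these morphisms are constant, and the sections are the four curves $G_j$, forming $(\Z/2\Z)^2$. Hence, for non-isogenous curves,
\begin{equation}\label{NS}
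N\text{ is generated by the basic curves},\qquad \operatorname{rank}N=18,\qquad |\det N|=4^4/4^2=16 .
\end{equation}

This has a consequence for $\J_5,\dots,\J_{11}$. The reducible fibers listed in Table~\ref{T2} give root lattices of rank $16$, with determinants $256,256,64,64,16,16,16$. So once we have found these fibers, \emph{all other fibers are irreducible}, and by \eqref{det} the group $E(k(u))$ has order $4,4,2,2,1,1,1$, respectively. It therefore consists of $O$ and the $2$-torsion points given by the linear factors in Table~\ref{T1}. For these seven types we need not discuss the MWL again.

\subsection{$\J_1$}\label{J1}
Both $\J_1$ and $\J_2$ lead to a curve of the form
\begin{equation}\label{torus}
\xi+\frac\alpha\xi+\eta+\frac\beta\eta=\kappa .
\end{equation}
The birational substitution $X=-\xi\eta$, $Y=\xi(X-\beta)$ turns it into $Y/X-(X-\alpha)(X-\beta)/Y=\kappa$, that is,
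\begin{equation}\label{torusW}
Y^2-\kappa XY=X(X-\alpha)(X-\beta).
\end{equation}
Two points with the same value of $\xi$ are collinear with $(\beta,0)$. Completing the square gives the cubic $X(X^2+cX+\alpha\beta)$ with $c=\kappa^2/4-\alpha-\beta$. So $(0,0)$ has order $2$, and
\[
\delta=\alpha^2\beta^2(c^2-4\alpha\beta)=\alpha^2\beta^2\prod_{\pm,\pm}\bigl(\kappa/2\pm\sqrt\alpha\pm\sqrt\beta\bigr).
\]
Where $c$ is a unit and $\ord(\alpha\beta)=e>0$, the fiber is $\I_{2e}$, and a section with $\ord X=i$, $0\le i\le e$, meets the component $\pm i$ (see \cite[\S5]{Sil}). At $u=\infty$ this rule is applied to $X/u^4$, $c/u^4$ and $\alpha\beta/u^8$. A section for which $X$ is a polynomial of degree at most $4$ is disjoint from $O$.

Now let $u=tx/y$. Equation \eqref{K} becomes
\[
u^2(x+a/x-a-1)=y+b/y-b-1 .
\]
This is \eqref{torus} with $\xi=u^2x$, $\eta=-y$, $\alpha=au^4$, $\beta=b$ and $\kappa=(a+1)u^2-b-1$, which gives the first row of Table~\ref{T1}. The quartic $c$ has constant term $(b-1)^2/4$ and leading coefficient $(a-1)^2/4$, so the fibers at $0$ and $\infty$ are $\I_8$. The other zeros of $\delta$ are the eight distinct values $\pm(1\pm\sqrt b)/(1\pm\sqrt a)$, and they give $8\I_1$.

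The points $(x,y)=(1,1),(1,b)$ give sections $Q_1,Q_2$ with $\xi=u^2$ and $X=u^2,bu^2$. Thus $Q_1+Q_2+Q_3=O$ for $Q_3=(b,0)$. By \eqref{height}, $Q_1$ and $Q_2$ have height $4-\frac32-\frac32=1$, and $Q_3$ has height $4-0-2=2$. Hence $Q_1,Q_2$ are orthonormal. Since $8\cdot8\cdot1/2^2=16$, formula \eqref{det} shows that $Q_1,Q_2$ and $(0,0)$ generate $E(k(u))$.

\section{Two more equations for the surface}

\begin{lem}\label{key}
We have $k(S)=k(r,v,\tau)=k(s,z,\tau)$, and the equations \eqref{A} and \eqref{B} hold.
\end{lem}

\begin{proof}
Substituting $x=ry/b$ gives $v=(1-a)(r-b)(y-b)/(ry-b)$, which has degree one in $y$ over $k(r)$. Hence $k(x,y)=k(r,v)$. Put $h=R(r)-v$, and note that $R(r)=(bx-ay)(x-y)/(xy)$. The two identities
\begin{align*}
(y-b)(x-y)-(1-b)y(x-1)&=(y-1)(bx-y),\\
(bx-ay)(x-1)-(1-a)x(y-b)&=(x-a)(bx-y)
\end{align*}
say that
\begin{equation}\label{factors}
v-m=\frac{(1-a)(y-1)(bx-y)}{y(x-1)},\qquad h=\frac{(x-a)(x-y)(bx-y)}{xy(x-1)} .
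\end{equation}
The factors $x-y$ and $bx-y$ cancel in $v(v-m)/h$, leaving
\[
\frac{v(v-m)}h=(1-a)^2\,\frac{x^2}{y^2}\,\frac{g(y)}{f(x)}=\tau^2r^2 .
\]
This is \eqref{A}.

Next, $v=r-s$ gives $z=s-s(s+m)/r$, so $k(r,v)=k(s,z)$ and $z+m=(s+m)v/r$. Moreover $h=s-a-b+ab/r$. By \eqref{A} and \eqref{P},
\[
\frac{z(z+m)}{\tau^2}=s(s+m)h=s(s+m)(s-a-b)+ab(s-z)=P(s)-abz .
\]
This is \eqref{B}.
\end{proof}

\section{Elliptic parameters for $\J_6$, $\J_7$, $\J_8$, $\J_{11}$ and $\J_2$}

In the coordinates $r,v,w$, equation \eqref{A} reads
\begin{equation}\label{Aw}
w^2=v(v-m)\bigl(R(r)-v\bigr)=v(v-m)\Bigl(r+\frac{ab}r-a-b-v\Bigr).
\end{equation}

\subsection{$\J_6$}\label{J6}
Take $u=r$ in \eqref{Aw}. For any non-constant $\rho\in k(u)$, the cubic $\Phi=X(X-m)(\rho-X)$ has $\delta=m^2\rho^2(\rho-m)^2$. So a simple zero of $\rho$ or $\rho-m$ gives $\I_2$. A pole of $\rho$ of odd order $e$ gives $\I_{2e}^*$, by Lemma~\ref{fiber}(a) applied to $\Phi/\rho$. For $\rho=R(u)$ we obtain, by \eqref{R}, fibers $\I_2$ at $u=a,b,1,ab$ and $\I_2^*$ at $u=0,\infty$.

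\subsection{$\J_7$}
Take $u=v$ in \eqref{Aw} and multiply by $r^2$. We get $\varepsilon=u(u-m)$ and
\[
\Phi=X\bigl(X^2-(u+a+b)X+ab\bigr),\qquad \delta=a^2b^2\bigl((u+a+b)^2-4ab\bigr).
\]
This gives $\I_0^*$ at $u=0,m$, and two fibers $\I_1$. At $\infty$, the cubic $\pi\Phi$ reduces to $-X^2$ and has $\nu=6-2$, while $u\varepsilon$ has odd order. The fiber is $\I_4^*$.

\subsection{$\J_8$}
Substitute $v=ur$ in \eqref{Aw}. We get $\varepsilon=u$ and
\[
\Phi=(uX-m)\bigl((1-u)X^2-(a+b)X+ab\bigr).
\]
The resultant of the two factors is $(u-m)(abu-m)$, so
\[
\delta=u^2(1-u)^2(u-m)^2(abu-m)^2\bigl((a-b)^2+4abu\bigr).
\]
The five zeros are distinct, and Lemma~\ref{fiber}(a) gives $\I_2^*,\I_2,\I_2,\I_2,\I_1$, in this order. At $\infty$ the equation is $Y^2=\pi^{-3}(X-m\pi)\bigl(\pi(X-a)(X-b)-X^2\bigr)$, and Lemma~\ref{fiber}(b) gives $\mathrm{III}^*$.

\subsection{$\J_{11}$}\label{J11}
Substituting $r=uv/(v-m)$ in \eqref{Aw} gives the equation term by term. At $\infty$ we take $\varepsilon=1/\pi$ and
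\[
\Phi=X^2-\pi X(X-m)(X+a+b)+ab\pi^2(X-m)^2 .
\]
Here $c_3=-\pi$ and $\disc\Phi\equiv m^2\bigl((a+b)^2-4ab\bigr)\pi^2\pmod{\pi^3}$, so the fiber is $\I_4^*$. At $u=0$, put $\pi=u/(ab)$ and replace $X$ by $X+m$. We get the same cubic with $(-m,1+ab)$ in place of $(m,a+b)$, hence a second $\I_4^*$.

Suppose that for some $u\ne0,\infty$ the cubic of Table~\ref{T1} were $-(X-m\theta)^3$. Comparing the values at $0$ and $m$, and the coefficients of $X$, we would find
\[
ab/u=m\theta^3,\qquad u=m(\theta-1)^3,\qquad a+b=m\theta^2(2\theta-3).
\]
Then $a'=a/m$ and $b'=b/m$ would be algebraic over $k_0(\theta)$. So would $m$, since $m=(ma'-1)(mb'-1)$, and hence so would $a$ and $b$. This is impossible in the generic case. The other singular fibers are therefore multiplicative. They are irreducible by \S2.1, and as the minimal discriminant has degree $24$, there are $24-10-10=4$ of them.

\subsection{$\J_2$}
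For $u=v/(\tau r)$, equation \eqref{A} becomes $u^2(v-m)/v=R(r)-v$, that is,
\[
-v+\frac{mu^2}{v}+r+\frac{ab}r=u^2+a+b .
\]
This is \eqref{torus} with $\xi=-v$, $\eta=r$, $\alpha=-mu^2$, $\beta=ab$ and $\kappa=u^2+a+b$, and \eqref{torusW} is the required equation. The quartic $c$ has constant term $(a-b)^2/4$ and leading coefficient $1/4$. So the fibers at $0$ and $\infty$ are $\I_4$ and $\I_{12}$. Since
\[
\kappa\pm2\sqrt\alpha\pm2\sqrt\beta=(u\pm\sqrt{-m})^2+(1\pm\sqrt{ab})^2,
\]
the other zeros of $\delta$ are the eight distinct values $\sqrt{-1}\,(\pm\sqrt m\pm1\pm\sqrt{ab})$. They give $8\I_1$.

By \eqref{R}, the points $(r,v)=(1,m),(ab,m)$ lie on the curve. They give sections $Q_1,Q_2$ with $\xi=-m$ and $X=m,abm$, and $Q_1+Q_2+Q_3=O$ for $Q_3=(ab,0)$. By \S\ref{J1}, all three have height $4-0-\frac{4\cdot8}{12}=\frac43$. Three vectors of norm $4/3$ with sum zero span $A_2^*[2]$, which has determinant $4/3$. Since $4\cdot12\cdot\frac43/2^2=16$, the sections $Q_1,Q_2$ and $(0,0)$ generate $E(k(u))$.

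\section{Elliptic parameters for $\J_5$, $\J_9$, $\J_3$ and $\J_{10}$}

With $Y=z(z+m)/\tau$, equation \eqref{B} reads
\begin{equation}\label{Bw}
Y^2=z(z+m)\bigl(P(s)-abz\bigr).
\end{equation}

\subsection{$\J_5$}
Take $u=s$ in \eqref{Bw}. After $X\mapsto-X$, and up to a constant factor, the cubic is that of \S\ref{J6} with $\rho=-P(u)/(ab)$. By \eqref{P}, we get $\I_2$ at $u=0,p,q,a,b,-m$ and $\I_6^*$ at $\infty$.

\subsection{$\J_9$}\label{J9}
Take $u=z$ in \eqref{Bw}, so that $\varepsilon=u(u+m)$ and $\Phi=P(X)-abu$. Put $d(\gamma)=\disc(P-\gamma)$. By \eqref{P}, $d(0)$ and $d(-abm)$ are non-zero, so the fibers at $u=0,-m$ are $\I_0^*$. At $\infty$, replacing $X$ by $X/\pi$ gives
\[
Y^2=\pi^{-5}(1+m\pi)\bigl(X(X-p\pi)(X-q\pi)-ab\pi^2\bigr),
\]
and the fiber is $\mathrm{II}^*$.

Since $(p+q)^2\ne3pq$, no cubic $P-\gamma$ has a triple root. The other fibers are irreducible by \S2.1, so the zeros of $d$ are simple and each gives $\I_1$. There are two of them if $\operatorname{char}k\ne3$, as $d=-27\gamma^2+\cdots$. There is one if $\operatorname{char}k=3$, as then $d=-4(p+q)^3\gamma+\cdots$.

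\subsection{$\J_3$}
For $u=\tau$, equation \eqref{B} is $z^2+(m+abu^2)z=u^2P(s)$. Completing the square gives
\[
Y^2=P(X)-\gamma(u),\qquad \gamma(u)=-\tfrac14(abu+m/u)^2 .
\]
The map $\gamma$ has degree $4$ and is branched only over $0,-abm,\infty$. By \S\ref{J9}, each zero of $d$ therefore gives four fibers $\I_1$. At $\infty$, replacing $X$ by $X/\pi$ gives
\[
Y^2=\pi^{-3}\bigl(X(X-p\pi)(X-q\pi)+\tfrac14\pi(ab+m\pi^2)^2\bigr),
\]
so the fiber is $\mathrm{IV}^*$. The symmetry $u\mapsto m/(abu)$ gives another $\mathrm{IV}^*$ at $0$. By Tate's algorithm, the two non-identity simple components are distinguished by $Y/u=\pm ab/2$ at $\infty$, and by $uY=\pm m/2$ at $0$.

The factorizations of $P$ and $P+abm$ provide two collinear triples of sections:
\[
\begin{array}{lll}
Q_1,Q_2,Q_3:&X=0,\ p,\ q,&Y=\frac12(abu+m/u);\\[3pt]
Q_1',Q_2',Q_3':&X=a,\ b,\ -m,&Y=\frac12(abu-m/u).
\end{array}
\]
They are disjoint from $O$, as one sees in the coordinates $(u^2X,u^3Y)$ of the minimal model. Each has height $4-\frac43-\frac43=\frac43$, so each triple spans $A_2^*[2]$. The sections $Q_i$ and $Q_j'$ meet the same component at $\infty$ and different components at $0$. Thus
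\[
\langle Q_i,Q_j'\rangle=2-(Q_i\cdot Q_j')-\tfrac43-\tfrac23\le0 .
\]
The sum over $j$ is zero, so all these pairings vanish. Since $3\cdot3\cdot(4/3)^2=16$, we conclude that $E(k(u))=(A_2^*[2])^2$.

\subsection{$\J_{10}$}
Put $X=z/s$ and $u=s+m/X$. Conversely, $s=u-m/X$ and $z=sX=uX-m$. Dividing \eqref{B} by $s$ gives
\[
uX^2=\tau^2\bigl((s-p)(s-q)-abX\bigr).
\]
Multiplying by $uX^2/\tau^2$, we obtain $Y^2=u\Phi$ with $Y=uX^2/\tau$ and
\[
\Phi=\bigl((u-p)X-m\bigr)\bigl((u-q)X-m\bigr)-abX^3 .
\]
At $u=0$ we have $\Phi=(1-X)(aX+m)(bX+m)$, so the fiber is $\I_0^*$. At $\infty$, replacing $X$ by $\pi X$ turns $\Phi$ into
\[
\bigl((1-p\pi)X-m\bigr)\bigl((1-q\pi)X-m\bigr)-ab\pi^3X^3 .
\]
Here $\ord c_3=3$ and the discriminant is $m^2(p-q)^2\pi^2$ modulo $\pi^3$. The fiber is $\I_8^*$.

If $\Phi=m^2(1-\theta X)^3$ at some finite $u$, then
\[
2u-p-q=3m\theta,\qquad (u-p)(u-q)=3m^2\theta^2,\qquad ab=m^2\theta^3 .
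\]
Hence $(p-q)^2=-3m^2\theta^2$, and cubing gives $(ab-1)^6+27m^2a^2b^2=0$. This polynomial in $a,b$ has constant term $1$, so it does not vanish in the generic case. As in \S\ref{J11}, the remaining singular fibers are $24-14-6=4$ fibers $\I_1$.

This proves part~(1) of Theorem~\ref{main}, and part~(2) in the generic case.

\section{The full list of elliptic parameters}

In this section $C_1$ and $C_2$ are any two non-isogenous curves. Let $\Theta_n\in N$ be the fiber class of the fibration $\J_n$ of Table~\ref{T1}.

\subsection{Fiber classes}

\begin{lem}\label{const}
The class $\Theta_n$ is a combination of the basic curves with coefficients independent of $a,b$.
\end{lem}

\begin{proof}
Let $\tilde S$ be the surface with generic parameters $\tilde a,\tilde b$, over an extension of $k$, and let $\tilde\Theta_n$ be its fiber class. By \eqref{NS}, the basic curves identify $\NS(\tilde S)$ with $N$. Let $H_1,H_2$ be the fiber classes of $x,y$. For large $l$, the class $l(H_1+H_2)-\sum A_{ij}$ is ample on both surfaces. The nef cone of a $K3$ surface is determined by the lattice and one ample class \cite[Ch.~8]{Huy}. Hence $\tilde\Theta_n$ is nef on $S$.

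In every row of Table~\ref{T1}, $u^2$ is a function of $x,y$. On $\tilde S$, write $u^2=U/V$ with $U,V$ coprime in $k_0[\tilde a,\tilde b,x,y]$. Regard $U,V$ as forms on $\Proj^1\times\Proj^1$ of least common bidegree $(d_1,d_2)$, and let $\mu_{ij}$ be the smaller of their multiplicities at the point under $A_{ij}$. They define two sections, with no common component, of the class
\[
d_1H_1+d_2H_2-\sum\mu_{ij}A_{ij},
\]
which is therefore $2\tilde\Theta_n$.

Now substitute $a,b$ for $\tilde a,\tilde b$. No denominator in our formulas becomes identically zero, so neither does $V$, and the multiplicities cannot decrease. We thus get two sections of the same class on $S$, with quotient $u^2$. Hence $2\tilde\Theta_n-2\Theta_n$ is effective or zero. Intersecting it with the nef isotropic class $\tilde\Theta_n$ gives $\tilde\Theta_n\cdot\Theta_n=0$. By the Hodge index theorem the two classes are proportional. Both are primitive, so they are equal.
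\end{proof}

A fibration with fiber class $\Theta$ and zero section $O$ splits $N$ as the hyperbolic plane $\Z\Theta+\Z O$ plus a lattice $W\cong\Theta^\perp/\Z\Theta$, called its \emph{frame}. Up to sign, the roots of $W$ span $T$. The MWL is $W/T$, with the pairing given by projection onto $T^\perp$ \cite{MWL,SS}. So Lemma~\ref{const} completes the proof of part~(2).

\subsection{Changing the Legendre parameters}
A presentation \eqref{K} of $S$ is obtained from an ordering of the two curves and, on each of them, an ordering of the three points of order $2$. This fixes $t$ up to sign, which does not affect the fibrations. The $72$ presentations differ by relabelings of the basic curves: one permutes the indices $i\in\{1,2,3\}$, permutes the indices $j\in\{1,2,3\}$, and possibly exchanges the two factors. These relabelings form a group $\Gamma$ of isometries of $N$. By Lemma~\ref{const}, for $\sigma\in\Gamma$ the class $\sigma\Theta_n$ is the fiber class of $\J_n$ in one of the presentations.

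\begin{lem}\label{disc}
Every isometry of the discriminant form on $N^*/N$ is induced by an element of $\Gamma$.
\end{lem}

\begin{proof}
For $1\le i,j\le3$, put $D_{ij}=\frac12(A_{00}+A_{i0}+A_{0j}+A_{ij})$. These vectors pair integrally with the basic curves, so they lie in $N^*$. With Kronecker's symbol,
\[
D_{ij}\cdot D_{i'j'}=-\tfrac12(1+\delta_{ii'})(1+\delta_{jj'}).
\]
Thus they give nine distinct non-zero isotropic classes in $N^*/N$. Two of them are orthogonal exactly when they lie in one row or one column of the array $(D_{ij})$.

Since $|N^*/N|=16$, these pairings show that $D_{11},D_{22},D_{12},D_{21}$ are a basis of $N^*/N$ over $\Z/2\Z$. In this basis the form is $n_1n_2+n_3n_4$ modulo $2$. It has nine non-trivial zeros, which must be the $D_{ij}$. An isometry therefore permutes the array and preserves the relation of lying in one row or column. Any such permutation is composed of a permutation of the rows, one of the columns, and possibly the transposition.
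\end{proof}

\subsection{Proof of part (3)}
Assume $(\#)$. Like \cite{KS}, we take Oguiso's classification as given. We use it in the following form: \emph{the frames of the elliptic fibrations with a section on $S$ fall into exactly eleven isometry classes} (\cite{O}; see \cite{N}, and \cite[Theorem~3.13 and the accompanying table]{FV} for this formulation). The reduction to the discriminant group below is also known; see \cite{O,BKW,FV}.

The eleven fibrations of Table~\ref{T1} have different root lattices, so they realize all the frames. Let $\Theta$ be the fiber class of any elliptic fibration with a section. Then some isometry $\psi$ of $N$ takes $\Theta$ to some $\Theta_n$. By Lemma~\ref{disc}, there is $\sigma\in\Gamma$ such that $\sigma\psi$ acts trivially on $N^*/N$.

As $\sigma\psi$ takes the nef class $\Theta$ to the nef class $\sigma\Theta_n$, it preserves the positive cone. So there is a product $\omega$ of reflections in $(-2)$-classes such that $\omega\sigma\psi$ preserves the nef cone. An orbit of the Weyl group contains at most one nef class (see \cite[Ch.~8]{Huy} and \cite[\S5.13]{Hum}), whence $\omega\sigma\psi(\Theta)=\sigma\Theta_n$. The reflections act trivially on $N^*/N$. By the Torelli theorem \cite{PSS}, an isometry of $N$ which preserves the nef cone and is trivial on $N^*/N$ comes from an automorphism of $S$. The given fibration is therefore isomorphic to $\J_n$ in one of the $72$ presentations, and a translation matches the zero sections.

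It remains to remove the exchange of the factors, $(x,y,t;a,b)\mapsto(y,x,1/t;b,a)$. For $n\ne1,4$, the equation in Table~\ref{T1} is symmetric in $a$ and $b$, so the exchange gives an isomorphic fibration. For $n=1$ it replaces $u$ by $1/u$. For $n=4$ it gives the second Kummer pencil. This completes the proof of Theorem~\ref{main}. \qed

\section{Closing remark}

We finish by comparing our parameters with those of \cite[Table~1]{KS}. The definition of $s$, together with \eqref{factors}, gives
\begin{align*}
y(x-1)\,s&=bx(x-1)+(a-1)(y-b)(x-y),\\
y(x-1)(s+m)&=bx(x-1)+(a-1)(y-1)(bx-y),\\
y(x-1)(s-b)&=(x-y)\bigl(b(x-a)+(a-1)y\bigr),\\
y(x-1)(s-q)&=(bx-y)\bigl(x-a+(a-1)y\bigr).
\end{align*}
We also have
\[
\frac v{v-m}=\frac{(y-b)(x-y)}{(y-1)(bx-y)},\qquad
\frac{z+m}z=\frac v{v-m}\cdot\frac{s+m}s,\qquad
\frac v{\tau r}=\frac{t(x-a)(x-y)}{y(y-1)} .
\]
The last column of Table~\ref{T2} follows from these formulas and \eqref{coord}. In particular, the two nodal curves of bidegree $(2,2)$ on which the construction of $\J_9$ rests in \cite{KS} are given by $s=0$ and $s=-m$.

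\end{document}
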